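\documentclass{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{\arabic{enumi}.}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\np}{{\phi\text{-}\mathrm{np}}}

\begin{document}
\title[A short proof of Primitive Comparison in characteristic $p$]
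{A short proof of the Primitive Comparison Theorem in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 14F30, 14G45}

\begin{abstract}
We give a short proof of Heuer's Primitive Comparison Theorem for
$\F_p$-local systems on proper rigid spaces in characteristic $p$, including
its refinement for the perfection. On a sufficiently fine affinoid
hypercover, the cone of the comparison map is a complex of Banach spaces
whose cohomology is killed by a power of Frobenius. The theorem follows by
applying the Open Mapping Theorem to this cone.
\end{abstract}
\maketitle

\section{Introduction}

For a proper rigid space $X$ over a complete algebraically closed extension
$C$ of $\Q_p$, the Primitive Comparison Theorem identifies
$H^n_\et(X,\O^+/p)$ with $H^n_\et(X,\F_p)\otimes\O_C/p$ up to almost
isomorphism. It was proved by Scholze \cite[Theorem~1.3]{Sch13a},
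\cite[Theorem~3.17]{Sch13b}, building on Faltings \cite{Fal02}. Heuer
\cite{Heu24} found that it has a counterpart in equal characteristic, and
used this to obtain relative comparison, proper base change and K\"unneth
theorems for analytic adic spaces over $\mathbb Z_p$.

\subsection{The theorem over $\F_p(\!(t)\!)$}
The purpose of this note is to give a simpler proof of the equal
characteristic result. Let $K$ be an algebraically closed non-archimedean
field over $\F_p(\!(t)\!)$, and let $X$ be a proper rigid space over $K$.

\begin{Theorem}[{\cite[Theorem~1.1]{Heu24}}]\label{t:intro1}
For all $n\geq0$, the natural Frobenius-equivariant map
\[H^n_\et(X,\F_p)\otimes_{\F_p}\O_K/t\to H^n_\et(X,\O^+/t)\]
is an almost isomorphism.
\end{Theorem}

We also reprove the refinement which describes the cohomology of the
perfection $X^\perf$:

\begin{Theorem}[{\cite[Theorem~1.2]{Heu24}}]\label{t:intro2}
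For every $\F_p$-local system $\LL$ on $X_\et$ and all $n\geq0$, the natural
Frobenius-equivariant map
\[H^n_\et(X,\LL)\otimes_{\F_p}\O_K\to H^n_\et(X^\perf,\LL\otimes\O^+)\]
is an almost isomorphism. Moreover,
$H^n_\an(X,\LL\otimes\O)\to H^n_\an(X^\perf,\LL\otimes\O)$ is surjective, and
its kernel consists of the classes killed by a power of Frobenius.
\end{Theorem}

Both are special cases of Theorem~\ref{t:main}, which is the full statement
of \cite[Theorem~3.2]{Heu24} over an arbitrary base $(K,K^+)$. The
applications in \cite[\S4, \S5]{Heu24} only need this statement, and we do
not revisit them.

\subsection{Relation to earlier proofs}
The only earlier proof known to us is Heuer's, which adapts Scholze's
strategy. It first determines the abstract structure of
$H^n_\et(X^\perf,\LL\otimes\O^+)$. For this, one shows that the cohomology
modulo each power of $t$ is almost finitely generated, applies Scholze's
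classification of such systems with Frobenius \cite[Lemma~2.12]{Sch13a}, and
passes to the limit on the v-site. \'Etale cohomology enters at the end,
through the Artin--Schreier sequence.

We start with the Artin--Schreier sequence instead. It shows that
$H^n_\et(X,\LL)\otimes K$ is a direct summand of coherent cohomology, with a
complement on which Frobenius is nilpotent. On a hypercover, this summand is
spanned by Frobenius-invariant integral cocycles. We can therefore form the
cone of the comparison map before proving anything about $\O^+$-cohomology.
What remains is a vanishing statement for this cone, Lemma~\ref{l:key}.

As a result, the proof needs no almost finitely generated modules, no almost
acyclicity of $\O^+$ on affinoid perfectoid spaces, and no pro-\'etale or
v-topology. Nor do we have to reduce to the case of reduced $X$. Perfectoid
spaces appear only in the assertions about $X^\perf$; the proof of
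Theorem~\ref{t:intro1} does not involve them.

\section{Setup and recollections}

\subsection{Rigid spaces}
Let $K$ be a complete algebraically closed non-archimedean field of
characteristic $p$. Let $K^+\subseteq\O_K$ be an open integrally closed
subring, and $\varpi$ a pseudo-uniformiser. A rigid space is an adic space
locally of topologically finite type over $\Spa(K,K^+)$. It is called
affinoid if it is $\Spa(A,A^+)$ with $(A,A^+)$ topologically of finite type
over $(K,K^+)$. Then $A$ is a Banach $K$-algebra, and $A^+$ is an open subring
consisting of power-bounded elements. Properness is meant in the sense of
\cite[Definition~1.3.2]{Hub96}.

For the rest of the paper, $X$ is a proper rigid space and $\LL$ is an
$\F_p$-local system on $X_\et$. Treating the connected components of $X$
separately, we assume that $\LL$ has constant rank $r$. Unadorned tensor
products are over $\F_p$. For any $\F_p$-space or $\F_p$-sheaf $W$ and any
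$\F_p$-algebra $R$, we write $\phi$ for the endomorphism
$w\otimes f\mapsto w\otimes f^p$ of $W\otimes R$.

\subsection{Almost mathematics}
Let $\m\subseteq K^+$ be the ideal of topologically nilpotent elements. It is
the union of the ideals $\varpi^{c/p^j}K^+$ for $j\geq0$, for any fixed
integer $c\geq1$. A $K^+$-module is almost zero if $\m$ annihilates it. Such
modules are stable under subquotients, products, filtered colimits and, since
$\m^2=\m$, extensions. An almost isomorphism is a map with almost zero kernel
and cokernel.

\subsection{Perfections}\label{s:perf}
Let $M$ be a $K^+$-module with a $p$-linear endomorphism $\phi$, meaning that
$\phi$ is additive and $\phi(\lambda x)=\lambda^p\phi(x)$. We set
\[M^\np:=\bigcup_j\ker\phi^j,\qquad
M[\phi^{-1}]:=\varinjlim\,(M\xrightarrow{\phi}M\xrightarrow{\phi}\cdots).\]
Write $\phi^{-i}(x)$ for the image of $x$ from the $i$-th term. Then
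$M[\phi^{-1}]$ is a $K^+$-module via
$\lambda\cdot\phi^{-i}(x)=\phi^{-i}(\lambda^{p^i}x)$. The functor
$M\mapsto M[\phi^{-1}]$ is exact and preserves $\varpi$-torsionfreeness.

The perfection $X^\perf$ is defined by replacing each affinoid $\Spa(A,A^+)$
with $\Spa(B^+[\frac1\varpi],B^+)$, where $B^+$ is the $\varpi$-adic
completion of $A^+[\phi^{-1}]$ \cite[Definition~III.2.18]{Sch15}. The functor
$U\mapsto U^\perf$ identifies the \'etale topoi of $X$ and $X^\perf$
\cite[Corollary~7.19]{Sch12}. We thus have two sheaves on $X_\et$,
\[\cP:=\O^+[\phi^{-1}]\qquad\text{and}\qquad
\widehat\cP\colon U\mapsto\O^+(U^\perf).\]
For affinoid $U$, we have $\cP(U)=\O^+(U)[\phi^{-1}]$ because $U$ is qcqs,
and $\widehat\cP(U)$ is the $\varpi$-adic completion of $\cP(U)$.

The next observation is a variant of the one following
\cite[Theorem~3.2]{Heu24}.

\begin{Lemma}\label{l:modpi}
The map $\O^+/\varpi\to\cP/\varpi$ is an isomorphism of sheaves on $X_\et$.
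\end{Lemma}
\begin{proof}
Let $f$ be a local section of $\O^+$. If its image lies in $\varpi\cP$, then
locally $f^q\in\varpi^q\O^+$ for some power $q$ of $p$. Hence
$|f|\leq|\varpi|$ at every point, so $f\in\varpi\O^+$. This gives
injectivity.

For surjectivity, let $q=p^i$ with $i\geq1$. The equation $g^q-\varpi^qg=f$
defines a finite \'etale cover, on which $g$ is a section of $\O^+$ by
integrality. There we have $\phi^{-i}(f)=g-\varpi\cdot\phi^{-i}(g)$.
\end{proof}

\subsection{Coherent cohomology and hypercovers}\label{s:hyper}
On an affinoid rigid or affinoid perfectoid space, vector bundles for the
analytic and for the \'etale topology both correspond to finite projective
modules, and they have no higher cohomology \cite[Theorem~8.2.22]{KL15}. In
particular, $\LL\otimes\O$ is an analytic vector bundle, and its analytic and
\'etale cohomology agree, both on $X$ and on $X^\perf$. From now on, all
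sheaf cohomology is \'etale.

\begin{Theorem}[Kiehl]\label{t:Kiehl}
The $K$-vector space $\bigoplus_nH^n(X,\LL\otimes\O)$ has finite dimension.
\end{Theorem}

For $K^+=\O_K$ this is \cite{Kie67}; see \cite[Remark~1.3.19]{Hub96} and
\cite{Tem00} for the agreement of the two notions of properness. The general
case is the same statement: the cohomology is computed by the alternating
\v{C}ech complex of a finite affinoid open cover, and base change to
$(K,\O_K)$ does not alter this complex.

Let $\cB$ be the category of affinoid rigid spaces $U$, \'etale over $X$,
with $\LL|_U\cong\F_p^r$. As $X$ is separated, $\cB$ is stable under fibre
products, including those over $X$. Adjoining the final object $X$ and taking
finite jointly surjective families as covers, we get a site with fibre
products which has the same sheaves as $X_\et$.

By an \emph{affinoid hypercover} we mean a hypercover $U_\bullet$ of $X$ in
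this site such that each $U_m$ is a finite family of objects of $\cB$. When
evaluating sheaves, we replace this family with its disjoint union, which is
again in $\cB$. Affinoid hypercovers are cofinal among all hypercovers in the
site, as one sees by taking the product with the \v{C}ech nerve of a cover of
$X$ by an object of $\cB$. Write $\mathcal F(U_\bullet)$ for the cochain
complex of an abelian sheaf $\mathcal F$ on $U_\bullet$.

\begin{Theorem}[Verdier, {\cite[V.7.4.1]{SGA4}, \cite[01H0, 01GY]{Sta}}]
\label{t:Verdier}
Let $\mathcal F$ be an abelian sheaf on $X_\et$. There are maps
$H^n(\mathcal F(U_\bullet))\to H^n(X,\mathcal F)$, natural in $\mathcal F$
and $U_\bullet$, with the following properties.
\begin{enumerate}
\item They identify $H^n(X,\mathcal F)$ with the filtered colimit of the
groups $H^n(\mathcal F(U_\bullet))$ over the homotopy category of affinoid
hypercovers.
\item If $H^i(U_m,\mathcal F)=0$ for all $i>0$ and all $m$, then the map for
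$U_\bullet$ is an isomorphism.
\end{enumerate}
\end{Theorem}

Part 2 applies to $\mathcal F=\LL\otimes\O$ and every affinoid hypercover.

\section{The Primitive Comparison Theorem in characteristic $p$}

We now prove the following statement, which is \cite[Theorem~3.2]{Heu24}.

\begin{Theorem}\label{t:main}
Let $X$ be a proper rigid space over $(K,K^+)$, let $\LL$ be an $\F_p$-local
system on $X$, and let $n\geq0$.
\begin{enumerate}
\item The natural map
\[H^n(X,\LL)\otimes K^+/\varpi\to H^n(X,\LL\otimes\O^+/\varpi)\]
commutes with Frobenius and is an almost isomorphism.
\item The same is true of the natural map
\[H^n(X,\LL)\otimes K^+\to H^n(X^\perf,\LL\otimes\O^+).\]
\item The following sequence of $K$-vector spaces is exact:
\[0\to H^n(X,\LL\otimes\O)^\np\to H^n(X,\LL\otimes\O)
\to H^n(X^\perf,\LL\otimes\O)\to0.\]
\end{enumerate}
\end{Theorem}

The maps in parts 1 and 2 are the $K^+$-linear extensions of the maps induced
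by $\ell\mapsto\ell\otimes1$. As Frobenius fixes $\ell\otimes1$, they commute
with Frobenius by construction. For the rest of the proof we abbreviate
\[W^n:=H^n(X,\LL),\qquad V^n:=H^n(X,\LL\otimes\O).\]

\subsection{Coherent cohomology is \'etale up to a nilpotent part}
The first step is the classical argument for proper schemes, see
\cite{Kat73}, which works unchanged for rigid spaces.

\begin{Lemma}\label{l:AS}
The natural map $W^n\otimes K\to V^n$ is injective, and
\[V^n=(W^n\otimes K)\oplus(V^n)^\np.\]
In particular, $\bigoplus_nW^n$ is finite.
\end{Lemma}
\begin{proof}
Let $V$ be a finite-dimensional $K$-vector space with a $p$-linear
endomorphism $\phi$. Since $K$ is algebraically closed, we have
\[V=(V^{\phi=1}\otimes K)\oplus V^\np\]
by \cite[\S14, Corollary]{Mum70}. The map $\phi-1$ is surjective on the first
summand, where it is $x\mapsto x^p-x$ in each coordinate. It is bijective on
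the second, where $\phi$ is nilpotent.

By Theorem~\ref{t:Kiehl}, this applies to every $V^n$. Hence the long exact
sequence of
\[0\to\LL\to\LL\otimes\O\xrightarrow{\phi-1}\LL\otimes\O\to0\]
has vanishing boundary maps, and it identifies $W^n$ with $(V^n)^{\phi=1}$.
\end{proof}

\subsection{Nilpotent cohomology almost vanishes after perfection}
The second step is a statement about complexes of Banach spaces.

\begin{Lemma}\label{l:key}
Let $(N,d)$ be a complex of Banach $K$-vector spaces with continuous
differentials, and let $\phi$ be a $p$-linear endomorphism of this complex.
Let $N_+\subseteq N$ be a $\phi$-stable subcomplex of open $K^+$-submodules.
Assume that for all $n$:
\begin{itemize}
\item[(a)] $H^n(N)$ is finite-dimensional, and $\phi$ is nilpotent on it;
\item[(b)] for every $z\in N^n_+$, the set $\{\phi^j(z)\mid j\geq0\}$ is
bounded.
\end{itemize}
Then both $M:=N_+[\phi^{-1}]$ and its termwise $\varpi$-adic completion
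$\widehat M$ have almost zero cohomology.
\end{Lemma}
\begin{proof}
Let $B\subseteq Z\subseteq N^n$ be the coboundaries and the cocycles. By (a),
we can write $Z=B\oplus T$ with $T$ finite-dimensional. The map
$N^{n-1}\oplus T\to Z$, $(x,y)\mapsto dx+y$, is a continuous linear
surjection of Banach spaces. By the Open Mapping Theorem
\cite[\S2.8.1]{BGR84}, the submodule $dN_+^{n-1}+T$ is open in $Z$.

Let $z\in N_+^n$ be a cocycle. By (b), there is an integer $c\geq1$ such that
$\varpi^c\phi^j(z)\in dN^{n-1}_++T$ for all $j$. By (a), we also have
$\phi^j(z)\in B$ for $j\gg0$. As $B\cap T=0$, it follows that
\[\phi^j(\varpi^{c/p^j}z)=\varpi^c\phi^j(z)\in dN_+^{n-1}
\qquad\text{for all }j\gg0.\]
Since $c$ does not depend on $j$, this shows that for any $\lambda\in\m$,
some power of $\phi$ kills the class of $\lambda z$ in $H^n(N_+)$. Thus
$H^n(M)=H^n(N_+)[\phi^{-1}]$ is almost zero.

The terms of $M$ are $\varpi$-torsionfree, so each $H^n(M/\varpi^k)$ is almost
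zero by the long exact sequence for multiplication by $\varpi^k$. The claim
for $\widehat M$ now follows from the Milnor sequence
\[0\to{\varprojlim_k}^1H^{n-1}(M/\varpi^k)\to H^n(\widehat M)
\to\varprojlim_kH^n(M/\varpi^k)\to0.\qedhere\]
\end{proof}

\begin{Remark}
The mechanism in this proof has several precedents.
\begin{enumerate}
\item Using Frobenius to shrink the constant from the Open Mapping Theorem is
how Scholze proves almost acyclicity in \cite[Proposition~6.10]{Sch12}; see
also \cite[Remark~3.1.6]{KL15}. A fixed multiplier that works for all
Frobenius powers is also the idea behind tight closure \cite{HH90}.
\item Heuer applies this technique to the Frobenius colimit of the \v{C}ech
complex of $\LL\otimes\O^+$, to show that its cohomology is almost finite
free \cite[Lemmas~3.12, 3.13, Proposition~3.14]{Heu24}. We take the use of the
Frobenius colimit from there. The difference is that we apply the technique
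to the cone of the comparison map, so that no non-zero cohomology is left to
be classified.
\end{enumerate}
\end{Remark}

\subsection{Proof of Theorem~\ref{t:main}}
The two lemmas combine as follows.

\begin{Proposition}\label{p:comparison}
For $\mathcal A=\cP$ and for $\mathcal A=\widehat\cP$, the natural map
\[W^n\otimes K^+\to H^n(X,\LL\otimes\mathcal A)\]
is an almost isomorphism for all $n$.
\end{Proposition}
\begin{proof}
Regard $W=\bigoplus_nW^n$ as a complex with zero differential. It is finite
by Lemma~\ref{l:AS}. By Theorem~\ref{t:Verdier}.1, there is therefore one
affinoid hypercover $U'_\bullet$ on which all members of a homogeneous basis
of $W$ are represented by cocycles. Choosing such cocycles gives a map of
complexes $W\to\LL(U'_\bullet)$ for which the composite
$W^n\to H^n(\LL(U'_\bullet))\to H^n(X,\LL)$ is the identity.

Let $U_\bullet\to U'_\bullet$ be any refinement by an affinoid hypercover.
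Pulling back the cocycles and extending scalars, we obtain $\phi$-equivariant
maps of complexes, and we form their cones:
\[N_+:=\Cone\big(W\otimes K^+\to(\LL\otimes\O^+)(U_\bullet)\big)
\ \subseteq\
N:=\Cone\big(W\otimes K\to(\LL\otimes\O)(U_\bullet)\big).\]
We check that Lemma~\ref{l:key} applies. Write $U_n=\Spa(A,A^+)$. A
trivialisation of $\LL$ on $U_n$ and a basis of $W^{n+1}$ give identifications
\[N^n_+=(A^+)^r\oplus(K^+)^s\ \subseteq\ N^n=A^r\oplus K^s,\]
under which $\phi$ raises each coordinate to the $p$-th power. (For $n=-1$,
only the second summand is present.) So $N^n$ is a Banach space and $N^n_+$
is open in it. The differentials are continuous, being assembled from
pullback maps between affinoid algebras, changes of trivialisation, and
linear maps out of $K^s$. Condition (b) holds because elements of $A^+$ and
$K^+$ are power-bounded. By Theorem~\ref{t:Verdier}.2, the complex
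$(\LL\otimes\O)(U_\bullet)$ has cohomology $V^n$. Hence Lemma~\ref{l:AS}
gives
\[H^n(N)=V^n/(W^n\otimes K)\cong(V^n)^\np,\]
which proves (a).

The module $W\otimes K^+$ is $\varpi$-adically complete, and $\phi$ is
bijective on it. By \S\ref{s:perf}, the complexes $M$ and $\widehat M$ of
Lemma~\ref{l:key} are therefore the cones of
\[W\otimes K^+\to(\LL\otimes\cP)(U_\bullet)\qquad\text{and}\qquad
W\otimes K^+\to(\LL\otimes\widehat\cP)(U_\bullet).\]
The lemma thus shows that
$W^n\otimes K^+\to H^n((\LL\otimes\mathcal A)(U_\bullet))$ is an almost
isomorphism for both choices of $\mathcal A$. These maps are compatible with
further refinement. By Theorem~\ref{t:Verdier}.1 and the choice of the
cocycles, their filtered colimit is the map in the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part 2 is Proposition~\ref{p:comparison} for $\mathcal A=\widehat\cP$.

For part 1, Lemma~\ref{l:modpi} provides a short exact sequence
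$0\to\cP\xrightarrow{\varpi}\cP\to\O^+/\varpi\to0$. Tensoring with $\LL$ and
taking cohomology, we get an exact sequence
\[0\to H^n(X,\LL\otimes\cP)/\varpi\to H^n(X,\LL\otimes\O^+/\varpi)
\to H^{n+1}(X,\LL\otimes\cP)[\varpi]\to0.\]
By Proposition~\ref{p:comparison} for $\mathcal A=\cP$, the map from
$W^n\otimes K^+/\varpi$ to the left term is an almost isomorphism. The right
term is almost zero, because $W^{n+1}\otimes K^+$ has no $\varpi$-torsion.

For part 3, we invert $\varpi$ in part 2. This commutes with cohomology since
$X$ is qcqs, so the composite
\[W^n\otimes K\to V^n\to H^n(X^\perf,\LL\otimes\O)\]
is a $\phi$-equivariant isomorphism. In particular, $\phi$ is injective on
the target, so the second map kills $(V^n)^\np$. By the decomposition in
Lemma~\ref{l:AS}, the second map is thus surjective with kernel exactly
$(V^n)^\np$.
\end{proof}

\end{document}
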